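\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\vare}{\varepsilon}

\begin{document}

\title[The threshold $3/4$ for optimistic exponential weights]
{Global convergence of optimistic exponential weights in zero-sum games: the threshold $3/4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study optimistic exponential weights in finite zero-sum games, with optimism parameter $m>1/2$ and step sizes $\eta_x,\eta_y$. Hadiji and Sachs left global convergence open for $m\in(1/2,1)$. We prove that, for every $m>1/2$, the iterates converge to a Nash equilibrium when both step sizes are small. A bound on the product $\eta_x\eta_y$ alone guarantees convergence if and only if $m\geq3/4$. For $m\in(1/2,3/4)$ and any prescribed product, matching pennies can have arbitrarily many attracting cycles. We also show that local stability of the unique equilibrium does not imply global convergence for any $m>1/2$, including the usual value $m=1$.
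\end{abstract}

\maketitle

\section{Introduction}

Exponential weights is one of the basic rules for learning in games. When both players of a zero-sum game use it, their time averages approximate an equilibrium \cite{FS}, but the strategies themselves move away from a fully mixed equilibrium \cite{BP}. The standard remedy is optimism: each player responds to an extrapolation of the opponent's last two strategies. For a payoff matrix $A$, the resulting system is
\begin{equation}\label{OEW}
\left\{\begin{aligned}
x_{t+1}(i)&\ \propto\ x_t(i)\exp\big(-\eta_x(A\hat y_t)_i\big),&\qquad \hat y_t&=y_t+m(y_t-y_{t-1}),\\
y_{t+1}(j)&\ \propto\ y_t(j)\exp\big(\eta_y(A^{\top}\hat x_t)_j\big),&\qquad \hat x_t&=x_t+m(x_t-x_{t-1}).
\end{aligned}\right.
\end{equation}
Here $m\geq0$ measures the optimism. The ratio $\eta_x/\eta_y$ is the ratio of the time scales on which the two players learn.

Most of the literature concerns $m=1$, which goes back to Popov \cite{P} and to Rakhlin and Sridharan \cite{RS}. For small steps and a unique equilibrium, Daskalakis and Panageas \cite{DP} proved convergence of the last iterate, and Wei, Lee, Zhang and Luo \cite{WLZL} obtained a linear rate. Hsieh, Antonakopoulos and Mertikopoulos \cite{HAM} proved convergence without uniqueness. Smaller values of $m$ are understood for some Euclidean methods. We mention unconstrained bilinear games \cite{ZY}, where the iteration is linear, and the Chambolle--Pock method, which converges under a bound on the product of the steps as soon as its extrapolation parameter exceeds $1/2$ \cite{BUG}.

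The closest work is that of Hadiji and Sachs \cite{HS}, who studied \eqref{OEW} with general $m$ and unequal steps. They computed the threshold for local stability of a fully mixed equilibrium. It involves the steps only through $\eta_x\eta_y$, and it is proportional to
\begin{equation}\label{kappam}
\kappa_m=\frac{2m-1}{m^2(2m+1)}.
\end{equation}
This number is positive for all $m>1/2$ and is largest at $m=(1+\sqrt5)/4\approx0.81$. So the range $m\in(1/2,1)$ allows the largest locally stable steps. Global convergence in this range is posed as an open question in \cite[Section 5.3.1]{HS}, with numerical evidence that it may fail even when the equilibrium is asymptotically stable.

In this paper we answer that question. With $L=\max_{i,j}|A_{ij}|$, our results are as follows.
\begin{itemize}
\item For every $m>1/2$, the iterates converge to a Nash equilibrium in every zero-sum game, provided that $\eta_xL$ and $\eta_yL$ are small in terms of $m$.
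\item For $m\geq3/4$ it is enough that $\eta_x\eta_yL^2$ be small. For $m\in(1/2,3/4)$ no bound on this product is enough.
\item For every $m>1/2$, an asymptotically stable unique equilibrium can coexist with an attracting cycle. This happens with $\eta_x\eta_y$ equal to any prescribed fraction of the local threshold.
\end{itemize}

The number $3/4$ cannot be seen in the linearization. It arises from the asymmetry of relative entropy. In our energy identity the two players share a total amount $2m$ of optimism, and this amount can be divided between them as we like. A player who moves in small steps needs a share of about $1/2$. A player who may jump from one pure strategy to another needs a share of almost $1$. A bound on $\eta_x\eta_y$ permits one player to jump, but not both, which leads to $2m\geq1+\frac12$.

The main difficulty in the convergence proof occurs at $m=3/4$. There the slow player dissipates too little to absorb the coupling terms by Young's inequality. We remove these terms instead by a corrector, as in the classical method of averaging \cite{BM}. The cycles come from the opposite side of the same picture. In a slow-fast limit the fast player acts as a relay, and we look for switching patterns that reproduce themselves, in the manner of Tsypkin \cite{T}. A computation of Floquet multipliers then shows that the resulting orbits attract.

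Section \ref{S2} contains the precise statements. We prove convergence in Section \ref{S3} and construct the cycles in Section \ref{S4}. Two elementary lemmas are proved in the Appendix. The letters $C$ and $c$ denote positive constants, not necessarily the same at each occurrence, which depend only on $m$ unless we say otherwise.

\section{Notations and main results}\label{S2}

Let $A\neq0$ be a real matrix. The row player chooses a probability vector $x$ and minimizes $x^\top Ay$. The column player chooses a probability vector $y$ and maximizes it. A pair $(x^*,y^*)$ is a Nash equilibrium if $x^{*\top}Ay\leq x^\top Ay^*$ for all $x,y$. We set
\[
L=\max_{i,j}|A_{ij}|,\qquad a=\eta_xL,\qquad b=\eta_yL,\qquad \mu=2m+1 .
\]
For a sequence $f$ we write $\Delta f_t=f_{t+1}-f_t$ and $(Pf)_t=(1+m)f_t-mf_{t-1}$. Relative entropy is denoted by $\KL(\cdot\|\cdot)$.

An \emph{initial state} of \eqref{OEW} consists of probability vectors $x_{-1},y_{-1},x_0,y_0$, where $x_0$ and $y_0$ have positive coordinates. It is \emph{standard} if $(x_{-1},y_{-1})=(x_0,y_0)$. We say that \eqref{OEW} \emph{converges globally} if $(x_t,y_t)$ converges to a Nash equilibrium from every initial state. An \emph{attracting cycle} is a nonconstant periodic orbit of fully mixed strategies whose Floquet multipliers all have modulus less than one.

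The first result makes no assumption on the set of equilibria.

\begin{theorem}[Global convergence]\label{T1}
For every $m>1/2$ there is a constant $C_m\geq1$ such that \eqref{OEW} converges globally whenever
\begin{equation}\label{cond}
C_m\,b(1+a)\leq1\qquad\text{and}\qquad \frac{1-C_mab}{2+2\mu a}-C_mb>\frac32-2m .
\end{equation}
The same holds with $a$ and $b$ interchanged.
\end{theorem}

Since $\frac12>\frac32-2m$, condition \eqref{cond} holds when $a$ and $b$ are both small. If $m\in(1/2,3/4)$, it holds for all small $b$ as soon as
\[
a<\frac{4m-2}{(2m+1)(3-4m)} .
\]

The next two results concern the games
\[
A_p=\begin{pmatrix}1-p&-(1-p)\\ -p&p\end{pmatrix},\qquad 0<p<1 .
\]
The game $A_{1/2}$ is matching pennies. The unique equilibrium of $A_p$ is $x^*=(p,1-p)$, $y^*=(\frac12,\frac12)$. It is asymptotically stable if $\eta_x\eta_y\,p(1-p)<\kappa_m$; see Lemma \ref{local}.

\begin{theorem}[Cycles for any product]\label{T2}
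Let $m\in(1/2,3/4)$, $A=A_{1/2}$, $\kappa>0$ and $\ell\in\mathbb N$. If $\eta_y$ is small enough and $\eta_x=\kappa/\eta_y$, then \eqref{OEW} has at least $\ell$ distinct attracting cycles. Each of them attracts a nonempty open set of standard initial states.
\end{theorem}

Together, these theorems determine the threshold exactly.

\begin{corollary}\label{Cor}
Let $m>1/2$. The following are equivalent.
\begin{enumerate}
\item There is $c_m>0$ such that, in every zero-sum game, \eqref{OEW} converges globally whenever $\eta_x\eta_yL^2\leq c_m$.
\item $m\geq3/4$.
\end{enumerate}
\end{corollary}

Even for $m\geq3/4$, one cannot replace $L^2$ by the local quantity that governs stability.

\begin{theorem}[Local stability does not imply global convergence]\label{T3}
Let $m>1/2$ and $\kappa_0\in(0,\kappa_m)$. There are $p\in(0,1)$ and step sizes with $\eta_x\eta_y\,p(1-p)=\kappa_0$ such that, for $A=A_p$, the equilibrium is asymptotically stable and \eqref{OEW} also has an attracting cycle. This cycle attracts a nonempty open set of standard initial states.
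\end{theorem}

\begin{remark}
The restriction $m>1/2$ is natural, because for $0\leq m\leq1/2$ the equilibrium of $A_p$ is linearly unstable for all step sizes (Lemma \ref{local}). We have not tried to optimize $C_m$. Our cycles use unequal steps, so we make no claim about the particular experiment in \cite{HS}, in which $\eta_x=\eta_y$.
\end{remark}

\section{Proof of Theorem \ref{T1}}\label{S3}

We proceed in three steps. We first derive an energy identity with a free parameter $d$, which divides the optimism between the players. We then show that its only indefinite term is a difference, up to small errors. Finally we choose $d$ and deduce convergence.

Replacing $A$ by $A/L$, we assume that $L=1$, $\eta_x=a$ and $\eta_y=b$. We write $[x,y]=x^\top Ay$, so that $|[x,y]|\leq\|x\|_1\|y\|_1$. The last sentence of the theorem follows from the rest on replacing $A$ by $-A^\top$.

\subsection{An energy identity}

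Put $h^x_t=-aA\hat y_t$ and $h^y_t=bA^\top\hat x_t$. Define
\[
D^x_t=\KL(x_{t+1}\|x_t),\qquad S^x_t=\langle h^x_t,\Delta x_t\rangle,
\]
and define $D^y_t$ and $S^y_t$ in the same way. We have $\|h^x_t\|_\infty\leq\mu a$ and $\|h^y_t\|_\infty\leq\mu b$. Hence Lemma \ref{entropy} gives
\begin{equation}\label{DS}
D^x_t\geq\frac{S^x_t}{2+2\mu a},\qquad D^y_t\geq\frac{S^y_t}{2+2\mu b}\geq\frac{1-\mu b}{2}\,S^y_t,
\end{equation}
as well as
\begin{equation}\label{pinsker}
\tfrac12\|\Delta x_t\|_1^2\leq D^x_t\leq S^x_t,\qquad \tfrac12\|\Delta y_t\|_1^2\leq D^y_t\leq S^y_t .
\end{equation}

Let $(\bar x,\bar y)$ be any pair of probability vectors and let $d\in\RR$. Set
\begin{gather*}
K_t=\frac{\KL(\bar x\|x_t)}{a}+\frac{\KL(\bar y\|y_t)}{b},\qquad g_t=[x_t,\bar y]-[\bar x,y_t],\\
\omega_t=[x_{t+1},y_t]-[x_t,y_{t+1}],\qquad \pi_t=[x_t,y_t],
\end{gather*}
and
\[
E_t=K_t+m\,\omega_{t-1}+m\,g_{t-1}+d\,\pi_t .
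\]
For $d=0$ this energy is of the type commonly used when $m=1$; compare \cite{MT}. The term $d\pi_t$ allows the players to be treated differently.

\begin{lemma}\label{energy}
For all $t\geq0$,
\begin{equation}\label{identity}
E_{t+1}-E_t=-g_t-\frac{D^x_t-(1-m-d)S^x_t}{a}-\frac{D^y_t-(1-m+d)S^y_t}{b}+R_t,
\end{equation}
where
\[
R_t=d\,[\Delta x_t,\Delta y_t]-m(m+d)[\Delta x_t,\Delta y_{t-1}]+m(m-d)[\Delta x_{t-1},\Delta y_t].
\]
\end{lemma}

\begin{proof}
The vector $\log x_{t+1}-\log x_t-h^x_t$ has equal coordinates. Therefore
\begin{align*}
\KL(\bar x\|x_{t+1})-\KL(\bar x\|x_t)&=\langle h^x_t,x_{t+1}-\bar x\rangle-D^x_t\\
&=\langle h^x_t,x_t+(m+d)\Delta x_t-\bar x\rangle+(1-m-d)S^x_t-D^x_t .
\end{align*}
The same holds for $y$ with $-d$ in place of $d$. Thus $K_{t+1}-K_t$ is the sum of the two terms with denominators $a$ and $b$ in \eqref{identity}, of
\[
[\bar x,\hat y_t]-[\hat x_t,\bar y]=-g_t-m(g_t-g_{t-1}),
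\]
and of
\[
I_t=-[x_t+(m+d)\Delta x_t,\;y_t+m\Delta y_{t-1}]+[x_t+m\Delta x_{t-1},\;y_t+(m-d)\Delta y_t].
\]
To expand $I_t$ we use
\begin{align*}
[\Delta x_t,y_t]-[x_t,\Delta y_t]&=\omega_t,\\
[\Delta x_{t-1},y_t]-[x_t,\Delta y_{t-1}]&=\omega_{t-1},\\
[\Delta x_t,y_t]+[x_t,\Delta y_t]&=\pi_{t+1}-\pi_t-[\Delta x_t,\Delta y_t].
\end{align*}
This gives $I_t=-m(\omega_t-\omega_{t-1})-d(\pi_{t+1}-\pi_t)+R_t$, and \eqref{identity} follows.
\end{proof}

\subsection{Averaging the coupling terms}

If $y$ is slow, then $\Delta y_t$ is a linear function of $x_t$ with nearly frozen coefficients. So $[\Delta x_t,\Delta y_t]$ is close to the increment of a quadratic form in $x_t$. The next lemma makes this precise, with no restriction on $a$.

\begin{lemma}\label{averaging}
There is a constant $C_1$, depending only on $m$, such that for $b\leq1$, $|d|\leq\frac12$ and all $T\geq0$,
\[
\sum_{t=0}^TR_t\leq C_1+C_1\sum_{t=0}^T\big(bD^x_t+S^y_t\big).
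\]
\end{lemma}

\begin{proof}
For $s\in[0,1]$, let $y_{t,s}$ be the probability vector with $y_{t,s}(j)\propto y_t(j)\exp(sh^y_t(j))$. Put
\[
H_t=\int_0^1\big(\operatorname{diag}(y_{t,s})-y_{t,s}y_{t,s}^\top\big)\,ds,\qquad |z|_t^2=\langle z,H_tz\rangle .
\]
Let $z_t=A^\top x_t$ and $\hat z_t=A^\top\hat x_t$. Differentiating $y_{t,s}$ in $s$, we find
\begin{equation}\label{frozen}
\Delta y_t=bH_t\hat z_t,\qquad S^y_t=b^2|\hat z_t|_t^2 .
\end{equation}
Moreover,
\[
|z|_t^2=\int_0^1\min_{r\in\RR}\sum_jy_{t,s}(j)\big(z(j)-r\big)^2ds\leq\|z\|_\infty^2 .
\]
All ratios $y_{t+1,s}(j)/y_{t,s}(j)$ lie in $[e^{-4\mu b},e^{4\mu b}]$. Since $b\leq1$, the last formula implies
\begin{equation}\label{slow}
\big||z|_{t+1}^2-|z|_t^2\big|\leq Cb\,|z|_t^2 .
\end{equation}

Fix $i\in\{-1,0,1\}$. For $t\geq1$ put $n=t+i$ and $\delta_t=\sum_{s=t-2}^t\|\Delta x_s\|_1^2$. Since $\|\Delta z_s\|_\infty\leq\|\Delta x_s\|_1$, the vector $\hat z_n$ is within $C\sqrt{\delta_t}$ of both $z_t$ and $z_{t+1}$ in the maximum norm. We replace $\hat z_n$ by $(z_t+z_{t+1})/2$ in \eqref{frozen} and obtain
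\[
[\Delta x_t,\Delta y_n]=b\langle\Delta z_t,H_n\hat z_n\rangle=\frac b2\big(|z_{t+1}|_n^2-|z_t|_n^2\big)+O(b\delta_t).
\]
By \eqref{slow} and \eqref{frozen},
\[
b\,\big||z_{t+1}|_{n+1}^2-|z_{t+1}|_n^2\big|\leq Cb^2|z_{t+1}|_n^2\leq Cb^2\big(|\hat z_n|_n^2+\delta_t\big)\leq C(S^y_n+b\delta_t).
\]
Hence the corrector $\chi_t=\frac b2|z_t|_{t+i}^2$, which takes values in $[0,\frac12]$, satisfies
\[
\big|[\Delta x_t,\Delta y_{t+i}]-(\chi_{t+1}-\chi_t)\big|\leq C\big(b\delta_t+S^y_{t+i}\big).
\]
We apply this to each of the three terms of $R_t$, sum over $2\leq t\leq T$, and use \eqref{pinsker}. The remaining terms $R_0$, $R_1$ and $\|\Delta x_{-1}\|_1^2$ are bounded by a constant.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Take $C_m=C_1+\mu$ and assume \eqref{cond}. Set
\[
\alpha=\frac{1-C_mab}{2+2\mu a},\qquad \beta=\frac12-C_mb,\qquad d=\frac{\beta-\alpha}{2},\qquad \theta=\frac{\alpha+\beta}{2}+m-1 .
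\]
The first inequality in \eqref{cond} gives $b\leq1$, $\alpha\in[0,\frac12]$ and $\beta\in[-\frac12,\frac12]$, so $|d|\leq\frac12$. The second says that $\theta>0$. By \eqref{DS},
\[
(1-C_1ab)D^x_t-(1-m-d)S^x_t\geq\theta S^x_t,\qquad D^y_t-(1-m+d+C_1b)S^y_t\geq\theta S^y_t .
\]
We sum \eqref{identity} and use Lemma \ref{averaging} to get
\begin{equation}\label{summed}
E_{T+1}+\sum_{t=0}^Tg_t+\theta\sum_{t=0}^T\Big(\frac{S^x_t}{a}+\frac{S^y_t}{b}\Big)\leq E_0+C_1 .
\end{equation}

The passage from \eqref{summed} to convergence follows the pattern known for $m=1$; compare \cite{HAM}. Let $v$ be the value of the game. By the strict complementarity theorem \cite{GT}, there is an equilibrium $(x^*,y^*)$, with supports $I$ and $J$, such that
\begin{align*}
(Ay^*)_i&=v\quad(i\in I),&(Ay^*)_i&>v\quad(i\notin I),\\
(A^\top x^*)_j&=v\quad(j\in J),&(A^\top x^*)_j&<v\quad(j\notin J).
\end{align*}
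Apply \eqref{summed} with $(\bar x,\bar y)=(x^*,y^*)$. Then $g_t$ is at least a fixed positive multiple of
\[
o_t=\sum_{i\notin I}x_t(i)+\sum_{j\notin J}y_t(j).
\]
Also $K_t\geq0$, and $E_t-K_t$ is bounded. Consequently
\begin{equation}\label{summable}
\sup_tK_t<\infty,\qquad \sum_t\big(o_t+S^x_t+S^y_t\big)<\infty .
\end{equation}
In particular, the coordinates in $I$ and $J$ stay bounded away from zero, and $\Delta x_t,\Delta y_t\to0$.

Now let $(\bar x,\bar y)$ be any limit point of $(x_t,y_t)$. Its supports are exactly $I$ and $J$. For $i\in I$ we have $x_{t+1}(i)/x_t(i)\to1$, so \eqref{OEW} shows that $A\bar y$ is constant on $I$. This constant equals $[x^*,\bar y]=v$. In the same way $A^\top\bar x=v$ on $J$. Thus $[\bar x,\bar y]=v$ at every limit point, and so $\pi_t\to v$.

Fix one limit point and use it as the pair $(\bar x,\bar y)$ in Lemma \ref{energy}. By the previous paragraph, $|g_t|\leq2o_t$. By \eqref{pinsker} and \eqref{summable}, the right-hand side of \eqref{identity} is absolutely summable, so $E_t$ converges. Since $\omega_t\to0$, $g_t\to0$ and $\pi_t\to v$, the sequence $K_t$ converges too. It tends to zero along a subsequence. Hence $K_t\to0$, and $(x_t,y_t)\to(\bar x,\bar y)$.

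If $(A\bar y)_i<v$ for some $i$, then \eqref{OEW} would give $x_t(i)/x_t(i')\to\infty$ for $i'\in I$, which is impossible. So $A\bar y\geq v$ coordinatewise, and likewise $A^\top\bar x\leq v$. Therefore $(\bar x,\bar y)$ is a Nash equilibrium. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}\label{S4}

Throughout this section $m>1/2$ and $A=A_p$. We first let $\eta_y\to0$ with $\eta_x\eta_y$ fixed. For the limit system, we show that a periodic pattern of pure strategies with a large enough gap produces an attracting cycle. The two theorems then correspond to two choices of pattern.

\subsection{The slow-fast limit}

Let $\vare=\eta_y$, $\kappa=\eta_x\eta_y$ and $\sigma(u)=1/(1+e^{-u})$. Introduce coordinates $(u_t,w_t)$ by
\[
x_t(1)=\sigma(u_t),\qquad 2y_t(1)-1=\tanh(\vare w_t).
\]
With $\tau_\vare(w)=\vare^{-1}\tanh(\vare w)$, system \eqref{OEW} becomes
\begin{equation}\label{scaled}
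\Delta u_t=-\kappa\big(P\tau_\vare(w)\big)_t,\qquad \Delta w_t=\big(P\sigma(u)\big)_t-p .
\end{equation}
This defines a map $F_\vare$ of the state $(u_t,w_t,u_{t-1},w_{t-1})\in\RR^4$. If we set $\tau_0(w)=w$, then $F_\vare$ is jointly smooth in the state and in $\vare\in\RR$. The limit system $F_0$ is
\begin{equation}\label{limit}
\Delta u=-\kappa Pw,\qquad \Delta w=P\big(\sigma(u)-p\big).
\end{equation}

\subsection{Periodic orbits of the limit system}

Let $N\geq3$. Norms of $N$-periodic sequences are taken over one period. For an $N$-periodic sequence $\zeta$ with mean zero, let $\mathcal G\zeta$ be the unique $N$-periodic solution with mean zero of $\Delta^2\mathcal G\zeta=-P^2\zeta$. A periodic sequence with mean zero is bounded by the $\ell^1$ norm of its increments. Using this twice, we get
\begin{equation}\label{green}
\|\Delta\mathcal G\zeta\|_\infty\leq\mu^2\|\zeta\|_1,\qquad \|\mathcal G\zeta\|_\infty\leq\mu^2N\|\zeta\|_1 .
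\end{equation}

A \emph{pattern} is a sequence $\xi$ with values in $\{0,1\}$, least period $N$ and mean $p$. Its \emph{response} is $U=\mathcal G(\xi-p)$, and its \emph{gap} is
\[
\Gamma=\min_{t:\,\xi_t=1}U_t-\max_{t:\,\xi_t=0}U_t .
\]
Only differences of values of $U$ will matter, so we may compute $U$ up to an additive constant. We shall assume that
\begin{equation}\label{gap}
(1+\kappa)N^{13}e^{-\kappa\Gamma/2}\leq c_0,
\end{equation}
where $c_0>0$ is a small constant depending only on $m$.

\begin{lemma}\label{existence}
Under \eqref{gap}, system \eqref{limit} has an $N$-periodic solution such that
\[
\|\sigma(u)-\xi\|_1\leq6Ne^{-\kappa\Gamma/2}<\tfrac12,
\]
and such that $u-\kappa U$ has oscillation at most $2$.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of $N$-periodic sequences $\zeta$ with mean zero and $\|\zeta\|_1\leq1/(\kappa\mu^2N)$. For $\zeta\in\mathcal K$ put
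\[
u=\kappa U+\kappa\mathcal G\zeta+r,
\]
where $r$ is the unique constant for which $\sigma(u)$ has mean $p$. This constant depends continuously on $\zeta$. Put $\zeta'=\sigma(u)-\xi$.

By \eqref{green} we have $\|\kappa\mathcal G\zeta\|_\infty\leq1$. Hence either $u_t\geq\kappa\Gamma/2-1$ whenever $\xi_t=1$, or $u_t\leq1-\kappa\Gamma/2$ whenever $\xi_t=0$. So at least one of the sums
\[
\sum_{t:\,\xi_t=1}\big(1-\sigma(u_t)\big),\qquad \sum_{t:\,\xi_t=0}\sigma(u_t),
\]
taken over one period, is at most $Ne^{1-\kappa\Gamma/2}$. The two sums are equal, because $\zeta'$ has mean zero. Thus $\|\zeta'\|_1\leq6Ne^{-\kappa\Gamma/2}$, and \eqref{gap} gives $\zeta'\in\mathcal K$.

By Brouwer's theorem, the map $\zeta\mapsto\zeta'$ has a fixed point. For this fixed point, $\Delta^2u=-\kappa P^2(\sigma(u)-p)$. Let $w$ be the periodic solution with mean zero of $\Delta w=P(\sigma(u)-p)$. Then $\Delta u+\kappa Pw$ is constant and has mean zero, so it vanishes.
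\end{proof}

The signs of $u$ follow $\xi$, so this orbit has least period $N$. Put
\[
k_t=\kappa\sigma'(u_t),\qquad \gamma=\sum_{t=0}^{N-1}k_t>0,\qquad \nu=2m-1>0 .
\]
Since $\sigma'(u_t)\leq|\sigma(u_t)-\xi_t|$, Lemma \ref{existence} and \eqref{gap} give
\begin{equation}\label{gamma}
\gamma N^{12}\leq6c_0 .
\end{equation}

\begin{lemma}\label{floquet}
If $c_0$ is small enough, the orbit of Lemma \ref{existence} is attracting. Moreover, the characteristic polynomial of its monodromy matrix has modulus at least $\nu\gamma^{3/2}/8$ on the unit circle.
\end{lemma}

\begin{proof}
We linearize \eqref{limit} in the variables
\[
Z_t=(\delta u_t,\ \kappa\,\delta w_t,\ k_{t-1}\delta u_{t-1},\ \kappa\,\delta w_{t-1})^\top .
\]
This change of variables is periodic and invertible. We obtain $Z_{t+1}=(B+k_tfe_1^\top)Z_t$, where $e_1$ is the first basis vector and
\[
B=\begin{pmatrix}1&-1-m&0&m\\0&1&-m&0\\0&0&0&0\\0&1&0&0\end{pmatrix},\qquad f=\begin{pmatrix}0\\1+m\\1\\0\end{pmatrix}.
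\]
The eigenvalues of $B$ are $1,1,0,0$, so $\|B^n\|\leq C(n+1)$. By induction,
\begin{equation}\label{impulse}
B^nf=(-n-2m,\,1,\,0,\,1)^\top\qquad(n\geq2).
\end{equation}
Expanding the product over one period and using \eqref{gamma}, we write the monodromy matrix as $M=B^N+M_1+M_2$, with
\[
M_1=\sum_{t=0}^{N-1}k_tB^{N-1-t}fe_1^\top B^t,\qquad \|M_1\|\leq C\gamma N^2,\qquad \|M_2\|\leq C\gamma^2N^3 .
\]
For $|\lambda|>1$, formula \eqref{impulse} yields
\begin{align*}
\operatorname{tr}\big((\lambda-B^N)^{-1}M_1\big)&=\gamma\sum_{j\geq1}\lambda^{-j}e_1^\top B^{jN-1}f\\
&=-\gamma\sum_{j\geq1}\lambda^{-j}(jN+\nu)=-\gamma\,\frac{N\lambda+\nu(\lambda-1)}{(\lambda-1)^2}.
\end{align*}
We expand the $4\times4$ determinant to first order in $M_1$ and find
\[
\det(\lambda-M)=\lambda^2Q(\lambda)+\mathcal E(\lambda),\qquad Q(\lambda)=(\lambda-1)^2+\gamma N\lambda+\gamma\nu(\lambda-1),
\]
where the polynomial $\mathcal E$ has coefficients bounded by $C\gamma^2N^6$.

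The discriminant of $Q$ is $-4\gamma N+\gamma^2(N+\nu)^2$, which is at most $-\gamma$ by \eqref{gamma}. So the roots $\lambda_\pm$ of $Q$ are complex conjugates, with
\[
|\lambda_\pm|^2=1-\nu\gamma,\qquad |\lambda_+-\lambda_-|\geq\sqrt\gamma .
\]
A point of the unit circle is at distance at least $\nu\gamma/2$ from both roots, and at distance at least $\sqrt\gamma/2$ from one of them. Hence $|Q|\geq\nu\gamma^{3/2}/4$ on the unit circle. By \eqref{gamma}, we have $|\mathcal E|\leq\nu\gamma^{3/2}/8$ there if $c_0$ is small. Rouch\'e's theorem now places all four eigenvalues of $M$ in the open unit disc.
\end{proof}

\subsection{Standard initial states}

The basin of the cycle may be small, so we have to check that it contains a standard state. In the next lemma and its proof, the constants may depend on the family of patterns, but not on $N$.

\begin{lemma}\label{standard}
Consider a family of patterns and values of $\kappa$, with $N\to\infty$, which satisfy \eqref{gap} and
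\begin{equation}\label{family}
\kappa\geq c,\qquad \kappa p\leq C,\qquad \kappa\Big(\min_{t:\,\xi_t=1}U_t-\min_tU_t\Big)\geq cN^2 .
\end{equation}
For each large $N$ there is $\vare_N>0$ such that, for $0<\vare<\vare_N$, system \eqref{scaled} has an attracting cycle of least period $N$. This cycle attracts a nonempty open set of standard initial states.
\end{lemma}

\begin{proof}
\textbf{Step 1. The basin for $\vare=0$.} Let $(u,w)$ be the orbit of Lemma \ref{existence}. Since $p\geq1/N$, we have $\kappa\leq CN$. By \eqref{green},
\[
\|\Delta u\|_\infty\leq\kappa\mu^2\|\sigma(u)-p\|_1\leq2\mu^2\kappa Np\leq CN .
\]
Choose $t_*$ with $\xi_{t_*}=1$ and $\xi_{t_*+1}=0$. Then $u_{t_*}>0>u_{t_*+1}$, so $u_{t_*}\leq CN$. It follows that $\gamma\geq e^{-CN}$. Since $u-\kappa U$ has oscillation at most $2$, \eqref{family} also gives a time $s$ with $u_s\leq-cN^2$.

Let $\Phi$ be the map $F_0^N$, in coordinates centred at the state of the orbit at time $s+2$, and put $\tilde M=D\Phi(0)$. The first and second derivatives of $F_0$ are bounded by $C(1+\kappa)$. Hence those of $\Phi$ are bounded by some $\Lambda\leq e^{CN\log N}$. By Cramer's rule and Lemma \ref{floquet}, we may enlarge $\Lambda$, keeping a bound of this form, so that $\Lambda\geq1$ and $\|(\lambda-\tilde M)^{-1}\|\leq\Lambda$ for $|\lambda|=1$.

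Define $|z|_*^2=\sum_{j\geq0}|\tilde M^jz|^2$. By Parseval's identity, $|z|\leq|z|_*\leq\Lambda|z|$. Since $|\tilde Mz|_*^2=|z|_*^2-|z|^2$, we get
\[
|\Phi(z)|_*\leq\big(1-\tfrac12\Lambda^{-2}\big)|z|_*+\Lambda^2|z|_*^2 .
\]
Thus the basin contains a ball of radius $e^{-CN\log N}$ around the state at time $s+2$.

\textbf{Step 2. A standard state in the basin.} Start a second solution $(u',w')$ of \eqref{limit} at time $s$, from the standard state
\[
w'_{s-1}=w'_s=w_s,\qquad u'_{s-1}=u'_s=u_s-\kappa m(w_s-w_{s-1}).
\]
Then $u'_{s+1}=u_{s+1}$ exactly. Each of $u_{s-1}$, $u_s$ and $u'_s$ is at most $-cN^2+CN$, so the corresponding values of $\sigma$ are $O(e^{-cN^2})$. By \eqref{limit}, the differences
\[
w'_{s+1}-w_{s+1},\qquad u'_{s+2}-u_{s+2},\qquad w'_{s+2}-w_{s+2}
\]
are all $O(Ne^{-cN^2})$. For large $N$, the second solution therefore lies in the ball of Step 1 at time $s+2$.

\textbf{Step 3. Positive $\vare$.} Fix such an $N$. The map $F_0^N$ is a strict contraction, in the norm $|\cdot|_*$, on a closed ball around its fixed point. For small $\vare$, the map $F_\vare^N$ is still a contraction of this ball into itself, and its fixed point is close to that of $F_0^N$. The signs of $u$ along the new orbit still follow $\xi$, so its least period is $N$. The standard state of Step 2 enters the interior of the ball in finitely many steps of $F_0$. By continuity, so do all nearby states under $F_\vare$, when $\vare$ is small.
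\end{proof}

It remains to exhibit patterns with a positive gap. In both cases we find a periodic $V$ with $\Delta^2V=-(\xi-p)$ and take
\begin{equation}\label{UV}
U_t=(P^2V)_t=V_t+2m(V_t-V_{t-1})+m^2(V_t-2V_{t-1}+V_{t-2}).
\end{equation}
The last term is bounded by $m^2$.

\subsection{Proof of Theorem \ref{T2}}

Let $N=2n$. Take $\xi_t=1$ for $0\leq t\leq n-1$ and $\xi_t=0$ for $n\leq t\leq2n-1$, so that $p=\frac12$. Define
\[
V_t=\tfrac14\big(t-\tfrac12\big)\big(n+\tfrac12-t\big)+\tfrac1{16}\quad(1\leq t\leq n),\qquad V_{t+n}=-V_t .
\]
Then $V_1=V_n=n/8$, and the quadratic formula remains valid at $t=0$ and $t=n+1$. Hence $\Delta^2V=-(\xi-\frac12)$. By \eqref{UV}, uniformly in $0\leq t\leq n-1$,
\[
U_t=\tfrac14\big(t-\tfrac12\big)\big(n+\tfrac12-t\big)+\tfrac m2(n+2-2t)+O(1).
\]
The main term is concave in $t$, so it is smallest at an endpoint. At the endpoints,
\[
U_0=\frac{4m-1}{8}\,n+O(1),\qquad U_{n-1}=\frac{3-4m}{8}\,n+O(1).
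\]
Since $U_{t+n}=-U_t$ and $m>1/2$, we conclude that
\[
\Gamma=\frac{3-4m}{4}\,n+O(1),\qquad \min_tU_t=-\frac{n^2}{16}+O(n).
\]
As $m<3/4$ and $\kappa$ is fixed, \eqref{gap} and \eqref{family} hold for all large $n$. Apply Lemma \ref{standard} with $\ell$ different large values of $n$, and take $\eta_y=\vare$ below all the corresponding thresholds. The $\ell$ cycles have different least periods, so they are distinct. \qed

\subsection{Proof of Theorem \ref{T3}}

Take $\xi_0=\xi_1=1$ and $\xi_t=0$ for $2\leq t\leq N-1$, so that $p=2/N$. Put
\[
\kappa=\frac{\kappa_0}{p(1-p)}\sim\frac{\kappa_0N}{2}.
\]
Define an $N$-periodic sequence by
\[
V_t=-\frac{(t-2)(N+1-t)}{N}\qquad(2\leq t\leq N+1).
\]
Then $V_1=V_2=0$ and $V_0=V_3=-(1-p)$, and it follows that $\Delta^2V=-(\xi-p)$. For fixed $t$, we have $V_t\to\min(t-1,\,2-t)$ as $N\to\infty$. Formula \eqref{UV} gives the following limits.
\[
\begin{array}{c|cccccc}
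t&-1&0&1&2&3&4\\ \hline
\lim U_t&2m-2&2m-1&2m&-m^2&-(1+m)^2&-2-2m
\end{array}
\]
On $4\leq t\leq N-1$, the sequence $U_t$ is a convex quadratic function of $t$. So it is at most $\max(U_4,U_{-1})$ there. Consequently
\[
\Gamma\longrightarrow\min\big(1,\ m^2+2m-1\big)>0 .
\]
Also $|\Delta V_t|\leq1$, so $\min_tU_t=-N/4+O(1)$. Since $\kappa$ is of order $N$, conditions \eqref{gap} and \eqref{family} hold for large $N$. Lemma \ref{standard} gives the cycle, with $\eta_y=\vare$ and $\eta_x=\kappa/\vare$. The equilibrium is asymptotically stable by Lemma \ref{local}, because $\kappa_0<\kappa_m$. \qed

\subsection{Proof of Corollary \ref{Cor}}

If $m<3/4$, then (1) fails by Theorem \ref{T2}, in which $\kappa$ is arbitrary.

Let $m\geq3/4$ and $ab\leq c_m$. By symmetry we may assume $b\leq a$, so that $b\leq\sqrt{c_m}$. Since $\frac32-2m\leq0$, condition \eqref{cond} follows from
\[
C_m(b+ab)\leq1\qquad\text{and}\qquad C_m\big(2b+(1+2\mu)ab\big)<1 .
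\]
Both inequalities hold when $c_m$ is small, and Theorem \ref{T1} applies. \qed

\section{Appendix}

The first lemma limits the asymmetry of relative entropy over one step. The bound on the third derivative used in its proof is the generalized self-concordance property of \cite{B}.

\begin{lemma}\label{entropy}
Let $x$ be a probability vector with positive coordinates, and let $x'(i)\propto x(i)e^{h(i)}$, where $\max h-\min h\leq r$ and $r>0$. Put $D=\KL(x'\|x)$ and $S=\langle h,x'-x\rangle$. Then
\[
\tfrac12\|x'-x\|_1^2\leq D\leq S\qquad\text{and}\qquad D\geq\frac{S}{2+r}.
\]
\end{lemma}

\begin{proof}
The first inequality is Pinsker's. Let $\varphi(s)=\log\sum_ix(i)e^{sh(i)}$. Then
\[
S=\int_0^1\varphi''(s)\,ds,\qquad D=\varphi'(1)-\varphi(1)=\int_0^1s\,\varphi''(s)\,ds\leq S .
\]
The numbers $\varphi''(s)$ and $\varphi'''(s)$ are the second and third central moments of $h$ under a probability vector. Hence $|\varphi'''|\leq r\varphi''$, and $e^{rs}\varphi''(s)$ is nondecreasing. Chebyshev's integral inequality, for the measure $e^{-rs}ds$ on $[0,1]$, gives
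\[
D\geq S\,\frac{\int_0^1se^{-rs}ds}{\int_0^1e^{-rs}ds}=S\Big(\frac1r-\frac1{e^r-1}\Big)\geq\frac{S}{2+r}.
\]
The last step uses $e^r-1\geq r+r^2/2$.
\end{proof}

The threshold in the second lemma is that of \cite{HS}. We include the short computation for the games $A_p$.

\begin{lemma}\label{local}
Let $A=A_p$ and $k=\eta_x\eta_y\,p(1-p)>0$. If $m>1/2$ and $k<\kappa_m$, all eigenvalues of the linearization at the equilibrium have modulus less than one. If $0\leq m\leq1/2$, some eigenvalue has modulus greater than one.
\end{lemma}

\begin{proof}
By \eqref{scaled}, the eigenvalues are the roots of $\lambda^2(\lambda-1)^2+k((1+m)\lambda-m)^2$. Equivalently,
\[
\lambda(\lambda-1)=\pm\mathrm i\sqrt k\,\big((1+m)\lambda-m\big).
\]
Suppose that $\lambda=e^{\mathrm i\phi}$ is a root. Then $\lambda\neq1$, and
\[
0=\operatorname{Re}\big((\lambda-1)(1+m-m\lambda)\big)=(\cos\phi-1)(1-2m\cos\phi).
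\]
This forces $m>1/2$ and $\cos\phi=1/(2m)$. Taking moduli, we get
\[
k=\frac{|\lambda-1|^2}{|(1+m)\lambda-m|^2}=\kappa_m .
\]
For small $k$, two roots are near $0$, and the other two satisfy $|\lambda|^2=1-(2m-1)k+O(k^{3/2})$. For large $k$, there is a root of large modulus. Both claims follow from the continuity of the roots in $k$.
\end{proof}

\end{document}
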